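# Single-run measurement of Andreev-Bashkin drag from the splitting of a cavity Raman line

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superfluid flowing through another carries part of it along without friction. This Andreev-Bashkin (AB) drag is very weak in dilute gases, and its proposed cavity optomechanical signature is a correction to a splitting that exists without drag. We derive a signature that has no mean-field background. A cavity photon and a vortex beam of charge $\pm\ell$ briefly transfer one atom of the dragged component to a third internal state. The splitting of the two resonances measures the entrained angular momentum, with an error that we bound from the many-body Hamiltonian. For $N$ weakly interacting atoms carrying a metastable current, we prove that $n$ photons measure this quantity on one sample with a statistical error $O(\hbar/\sqrt n)$ for the whole cloud. The full $N$-body state survives with probability $1-O(n/N)$, spontaneous emission included. The systematic error is obtained explicitly, and detuning the cavity makes it arbitrarily small at the price of a higher cooperativity.

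*Introduction*: In a mixture of two superfluids, the current of each depends on the velocity of the other [1]. In dilute gases this drag is a small effect of quantum fluctuations [2–4]. Proposals for detecting it use ring interferometry [2,5], solitons [6] or the response to fast perturbations [7,8]. It also modifies the Doppler shift of sound, but only as a correction to a mean-field shift, and the correction is negligible in dilute mixtures [9].

Cavities can read out superflow without imaging the atoms [10,11]. Pradhan, Kanamoto, Bhattacharya and Mishra [12] applied this idea to the AB effect. They added a current-current term to the Gross-Pitaevskii (GP) equation and found numerically that it enlarges a splitting in the cavity spectrum. That splitting is also present without drag, so the drag has to be extracted through a model. The simulated flow develops solitons, and its fidelity is about 0.9. Moreover, the microscopic drag for their parameters is about 400 times smaller than the value simulated (Supplemental Material, Sec. VI). The signal to be resolved is an angular momentum of order $\hbar$ in the entire cloud.

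In this paper, we show how a cavity can resolve this signal in one run while leaving the many-body state intact. No drag term is assumed. We combine several known ideas: reading angular momentum from a mode splitting [13,14], optically imprinted spin waves [15,16], the link between drag and impurity motion [1,3], the suppression of Doppler dephasing by a cavity-induced gap [17], and protective measurement [18]. To our knowledge, the resulting drag observable and the bounds on its error and disturbance are new.

*Theoretical Model*: We set $\hbar=1$ and measure frequencies in units of $\omega_\beta=\hbar/2mR^2$, where $m$ is the atomic mass and $R$ the ring radius. The components $\sigma=1,2$ contain $N_\sigma$ bosons, with $N=N_1+N_2$ and

$$H=\sum_j p_j^2+\sum_{i<j}V_{\sigma_i\sigma_j}(\phi_i-\phi_j),\qquad p_j=-i\partial_{\phi_j}.\tag{1}$$

The potentials are even and bounded. In the state $\Psi$ of interest, with energy $E$, component 1 has winding number $w$ and component 2 has none. The AB effect is the appearance of the angular momentum

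$$L_2=\Big\langle\Psi\Big|\sum_{j\in2}p_j\Big|\Psi\Big\rangle ,\tag{2}$$

which vanishes in GP theory. For slow flow $L_2=N_dw$, where $N_d$ is the drag density integrated around the ring.

The fundamental mode of a one-sided cavity and a control beam of topological charge $\pm\ell$ drive a Raman transition from state 2 to a third state $e$. The coupling is $g(aF^\dagger+a^\dagger F)$, where $a$ annihilates a cavity photon and $F^\dagger=\sum_je^{\pm i\ell\phi_j}|e\rangle\langle2|_j$. We call an atom in $e$ *tagged*. The control beam is assumed to address only $e$, which it depletes by spontaneous emission at a rate $\gamma$.

As in Ref. [12], the cavity decay rate $\kappa$ far exceeds the motional frequencies. With the cavity tuned $\Delta\ge0$ above the probe, we define

$$\Lambda+i\Gamma/2=N_2g^2/(\Delta-i\kappa/2).$$

On cavity resonance $\Lambda=0$ and $\Gamma=N_2\mathcal C\gamma$, where $\mathcal C=4g^2/\kappa\gamma$ is the single-atom cooperativity.

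The amplitude for a photon to be reflected while the gas remains in $\Psi$, relative to that of the empty cavity, is (Sec. I)

$$S_\pm(\omega)=1-i\Gamma\langle\Psi|(\omega+E-H_\pm)^{-1}|\Psi\rangle,\tag{3}$$

$$H_\pm=H+\omega_e+\ell^2\pm2\ell p_e+U-(\Lambda+i\Gamma/2)P-i\gamma/2 .\tag{4}$$

These operators act on wave functions in which one atom of component 2, with angular momentum $p_e$, is singled out. The projector $P$ symmetrizes it with the other atoms of that component, and $\omega_e$ is the bare Raman frequency. The potential $U$ is the change in the atom's interactions on passing from 2 to $e$. We call the tag *matched* if $U=0$.

*Results*: Bose symmetry gives $\bar p\equiv\langle p_e\rangle=L_2/N_2$. With $\bar U=\langle U\rangle$, the first-order line positions are therefore

$$\omega^0_\pm=\omega_e+\ell^2+\bar U-\Lambda\pm2\ell L_2/N_2 .$$

The tag samples all atoms of component 2, including the quantum depletion that carries the drag. We define the exact resonances $\omega_\pm$ as the frequencies at which $S_\pm$ is real, and introduce the observable

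$$L_{\rm sp}=\frac{N_2}{4\ell}(\omega_+-\omega_-).\tag{5}$$

No scattering length enters this definition. In GP theory the tag moves in a uniform potential, so $L_{\rm sp}=0$ for all density-density couplings.

First order alone does not establish $L_{\rm sp}\simeq L_2$, because higher orders contribute at the same power of $1/N$. To control them, consider the tagged states that are orthogonal to $\Psi$ and have the same total angular momentum. On this space define

$$M=H-E+\Lambda(1-P)+U-\bar U,\qquad X=2\ell(p_e-\bar p).$$

Let $f_X=2\ell(p_e-\bar p)\Psi$ and $f_U=(U-\bar U)\Psi$. Set $\tau_X^2=\langle f_X|M^{-1}|f_X\rangle$, define $\tau_U$ likewise, and let $\tau=\tau_X+\tau_U$.

**Result 1.** *Let $\Psi$ be an eigenstate of $H$ and of the total angular momentum, for any atom number and interaction strength. Suppose that*

$$M\ge\delta>0,\qquad \pm X\le\theta M\ \text{ with }\ \theta\le\tfrac13,\qquad \tau^2\le\delta/16 .\tag{6}$$

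*Then each sign has exactly one resonance in the window $|\omega-\omega^0_\pm|\le\delta/6$, and*

$$|L_{\rm sp}-L_2|\le\frac{8N_2}{3\ell}\left[\theta(\tau_X^2+\tau_U^2)+\tau_X\tau_U\right].\tag{7}$$

*In that window, the probability that a photon is lost or changes the state of the gas obeys*

$$1-|S_\pm|^2\le\frac{4\gamma}{\Gamma}+16\Big(1+\frac\gamma\Gamma\Big)\frac{\tau^2}{\delta}.\tag{8}$$

The condition on $\theta$ is a Landau criterion for the tag. The condition on $M$ is restrictive, since a persistent current is usually only metastable. Our main result covers metastable currents and replaces Eq. (6) by a condition on the Bogoliubov spectrum.

We take $N\to\infty$ at fixed $x_\sigma=N_\sigma/N$ and fixed mean-field energies, with $V_{\sigma\sigma'}(\phi)=N^{-1}\sum_ku_{\sigma\sigma'}(k)e^{ik\phi}$ and $\sum_k|u_{\sigma\sigma'}(k)|<\infty$. Write $\mu_{\sigma\sigma'}(k)=\sqrt{x_\sigma x_{\sigma'}}\,u_{\sigma\sigma'}(k)$, with $x_e=x_2$. Let $b_{\sigma k}$ annihilate an atom of angular momentum $k\ne0$ relative to its condensate, and put $\xi_{\sigma k}=b_{\sigma k}+b^\dagger_{\sigma,-k}$. The Bogoliubov Hamiltonian of components 1 and 2 is

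$$\mathbb H=\sum_{\sigma,k}(k^2+2wk\,\delta_{\sigma1})b^\dagger_{\sigma k}b_{\sigma k}+\frac12\sum_{\sigma,\sigma',k}\mu_{\sigma\sigma'}(k)\,\xi^\dagger_{\sigma k}\xi_{\sigma'k}.\tag{9}$$

Its vacuum is $|0\rangle$, and its quasiparticles $|\lambda,k\rangle$ have frequencies $\omega_\lambda(k)$. We define

$$D=\Lambda+k^2+\omega_\lambda(-k),\quad v=\langle\lambda,-k|b_{2k}|0\rangle,\quad s=\sum_\sigma(\mu_{e\sigma}-\mu_{2\sigma})\langle\lambda,-k|\xi_{\sigma k}|0\rangle .$$

The persistent-current state $\Psi$ is the lowest state of angular momentum $wN_1$ with at most $\sqrt N$ atoms outside the two condensates.

**Result 2.** *Suppose that $\omega_\lambda(k)\ge c|k|$ with $c>0$, and that $c_\Lambda\equiv\min_{k\ge1}(c+k+\Lambda/k)>6\ell$. Take $\Gamma=1/N$ and $\gamma\propto1/N^2$. Then the following hold as $N\to\infty$.*

*(a) The entrained angular momentum tends to $\sum_{\lambda,k}k|v|^2$, and*

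$$L_{\rm sp}-L_2\to\mathcal B=\frac1{4\ell}\sum_{\lambda,k}\left[\frac{|s-2\ell kv|^2}{D-2\ell k}-\frac{|s+2\ell kv|^2}{D+2\ell k}\right].\tag{10}$$

*For any tag, $\mathcal B=O(1/\Lambda)$ at large $\Lambda$. For a matched tag, $|\mathcal B|\le\frac{4\ell^2}{c_\Lambda^2-4\ell^2}\sum_{\lambda,k}|k||v|^2$.*

*(b) Reflecting $n$ photons from one sample, with $1\ll n\ll N$, determines $L_{\rm sp}$ with a statistical error $O(n^{-1/2})$. The gas is left in $\Psi$ with probability $1-O(n/N)$.*

This is our central result. With $n=\sqrt N$, the statistical error falls as $\hbar N^{-1/4}$ and the $N$-body infidelity as $N^{-1/2}$, while the signal stays finite. For $\Lambda=0$ the assumed scaling of $\gamma$ corresponds to a *fixed* cooperativity. Suppressing the bias with $\Lambda>0$ requires $\mathcal C\propto N^2$ for the same guarantee.

On a large ring the bias is already small at $\Lambda=0$. Consider contact interactions with $N_1=N_2$, $\mu_{11}=\mu_{22}=\mu$ and $\mu_{e\sigma}=\mu_{2\sigma}+\epsilon_\sigma$. The sound speeds are $c_{d,s}=\sqrt{2(\mu\pm\mu_{12})}$. For $c_s\gg1$, an expansion to first order in $w$, $\ell^2$ and $\epsilon_\sigma$ gives (Sec. V)

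$$L_{\rm sp}\simeq N_dw\left[1-\frac{8\ell^2}{5c_dc_s}+\frac{2\epsilon_1}{\mu_{12}}+\frac{4(\mu\epsilon_1-\mu_{12}\epsilon_2)}{\mu_{12}c_dc_s}\right],\qquad N_d=\frac{8\mu_{12}^2}{3(c_d+c_s)^3}.\tag{11}$$

Here $N_d$ is the known weak-coupling drag [2,4].

As an estimate, we take the sodium parameters of Ref. [12]: $R=12\,\mu$m, $N_1=N_2=1500$, $\mu_{12}=0.8\mu$, $w=3$ and $\mathcal C\simeq0.2$. We raise the transverse trap frequency from 42 Hz to 4.2 kHz. Then $\omega_\beta=9.6\,{\rm s}^{-1}$, $\mu=274$ and $c\simeq6.8$, so $\ell=1$ is allowed at $\Lambda=0$. Equation (11) gives $L_2\simeq5\hbar$ and a splitting of $0.13\,{\rm s}^{-1}$. The bias is $-0.5\%$ for a matched tag, and a 1% mismatch of either coupling contributes 3–5%.

A coherent probe that sustains 100 tagged atoms for 10 s at $\Gamma=1\,{\rm s}^{-1}$ would give a shot-noise error of $0.6\hbar$ and lose about three atoms (Sec. VI). This last estimate assumes that the response remains linear. Our proofs treat one photon at a time.

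The analysis assumes zero temperature, a rotationally symmetric trap and a Raman line whose position is known to within a few linewidths. The line must not drift between the two settings by an amount comparable to the splitting. Unlike Ref. [12], the method needs a third internal state, and the time it requires grows with $N$.

*Conclusion*: We have shown that the splitting of a cavity Raman line measures the angular momentum that one superfluid entrains in another. The signal vanishes at mean-field level, follows from the microscopic Hamiltonian and has a controlled systematic error. It can be resolved below $\hbar$ on a single sample with vanishing disturbance of the many-body state. Extending the bounds to finite temperature and to many simultaneous tags remains open.

# Supplemental Material

Here we derive the reflection amplitude, prove Results 1 and 2, evaluate the bias for contact interactions, and give the numerical estimates.

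## I. REFLECTION AMPLITUDE

Write a wave function with one tagged atom as $e^{\pm i\ell\phi_e}\chi$. Acting on $\chi$, the kinetic energy of the tag is $(p_e\pm\ell)^2$. The atomic Hamiltonian is then $H+\omega_e+\ell^2\pm2\ell p_e+U-i\gamma/2$. Here $H$ counts the tag as a member of component 2, so it commutes with $P$.

In this representation $F^\dagger$ multiplies a symmetric wave function by $\sqrt{N_2}$, and $F^\dagger F=N_2P$. In the bad-cavity limit the inverse photon propagator is the constant $d=-\Delta+i\kappa/2$. Eliminating the photon adds $N_2g^2P/d$, which gives Eq. (4).

Let $G_\pm=\langle\Psi|(\omega+E-H_\pm)^{-1}|\Psi\rangle$. The input-output relation gives the elastic amplitude

$$1-i\kappa\left(\frac1d+\frac{N_2g^2}{d^2}G_\pm\right)=\frac{d^*}{d}(1-i\Gamma G_\pm).$$

This is Eq. (3) multiplied by the amplitude $d^*/d$ of the empty cavity.

Set $y=\omega-\omega_\pm^0$. Since $H\Psi=E\Psi$ and $P\Psi=\Psi$, the operator $H_\pm$ couples $\Psi$ to its orthogonal complement only through $f_\pm=f_U\pm f_X$. Block inversion yields the exact relations

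$$S_\pm=1-\frac{i\Gamma}{y-\Sigma_\pm(y)+i(\Gamma+\gamma)/2},\tag{S1}$$

$$\Sigma_\pm=-\langle f_\pm|R_\pm|f_\pm\rangle,\qquad R_\pm=\left[M\pm X-y-\tfrac i2(\Gamma P+\gamma)\right]^{-1}.\tag{S2}$$

## II. PROOF OF RESULT 1

For $|y|\le\delta/6$, Eq. (6) gives ${\rm Re}\,R_\pm^{-1}\ge(1-\frac13-\frac16)M=M/2$. Hence $\|M^{1/2}R_\pm M^{1/2}\|\le2$, and likewise for $R_\pm^\dagger$. Since $\partial_yR_\pm=R_\pm^2$, we obtain

$$|\Sigma_\pm|\le2\tau^2\le\frac\delta8,\qquad \|R_\pm f_\pm\|^2\le\frac{4\tau^2}{\delta},\qquad|\partial_y\Sigma_\pm|\le\frac{4\tau^2}\delta\le\frac14 .\tag{S3}$$

By Eq. (S1), $S_\pm$ is real exactly when $y={\rm Re}\,\Sigma_\pm(y)$. By Eq. (S3), the right side is a contraction of the window into itself. It therefore has a unique fixed point $y_\pm$, and

$$L_{\rm sp}-L_2=\frac{N_2}{4\ell}(y_+-y_-).\tag{S4}$$

At equal $y$ we have $R_+-R_-=-2R_+XR_-$, so $\|M^{1/2}(R_+-R_-)M^{1/2}\|\le8\theta$. Now expand $\Sigma_+-\Sigma_-$ in $f_X$ and $f_U$. The two diagonal terms contain $R_+-R_-$ and the two cross terms contain $R_++R_-$. Thus

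$$|\Sigma_+(y)-\Sigma_-(y)|\le8\theta(\tau_X^2+\tau_U^2)+8\tau_X\tau_U .$$

In addition, $|y_+-y_-|\le|\Sigma_+(y_+)-\Sigma_-(y_+)|+\frac14|y_+-y_-|$. These two inequalities and Eq. (S4) prove Eq. (7).

For Eq. (8), let $z=R_\pm f_\pm$. Equation (S2) gives

$$h\equiv\gamma/2-{\rm Im}\,\Sigma_\pm=\tfrac12\left(\gamma+\Gamma\|Pz\|^2+\gamma\|z\|^2\right).$$

Equation (S1) gives $1-|S_\pm|^2\le2\Gamma h/(h+\Gamma/2)^2\le8h/\Gamma$. The bound on $\|z\|$ in Eq. (S3) completes the proof.

## III. PROOF OF RESULT 2(a)

Let $\mathcal N$ count the atoms outside the condensates, including the tag when $p_e\neq0$. Let $\mathcal T=\sum k^2b^\dagger_{\sigma k}b_{\sigma k}+p_e^2\ge\mathcal N$, where the $b_{\sigma k}$ refer to untagged atoms. For states without a tag, $p_e$ is omitted. The total angular momentum $wN_1$ corresponds to $\sum kb^\dagger_{\sigma k}b_{\sigma k}+p_e=0$. The letter $A$ denotes positive constants independent of $N$.

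We first restrict all operators to $\mathcal N\le\sqrt N$, following the method of Refs. [19,20]. The restriction commutes with $P$ and $p_e$, so Secs. I and II apply to it. We remove it in the last step.

*Approximating the operators.* Let $\rho_{\sigma k}=\sum_{j\in\sigma}e^{-ik\phi_j}$. Up to a constant, which we drop,

$$H=\sum(k^2+2wk\delta_{\sigma1})b^\dagger_{\sigma k}b_{\sigma k}+p_e^2+\frac1{2N}\sum_{\sigma,\sigma',k\ne0}u_{\sigma\sigma'}(k)\rho^\dagger_{\sigma k}\rho_{\sigma'k}.$$

The terms of $\rho_{\sigma k}$ that do not involve the condensate are bounded by $\mathcal N+1$. In the other two terms, the condensate amplitude differs from $\sqrt{N_\sigma}$ by at most $A(\mathcal N+1)/\sqrt N$. Therefore, uniformly in $k$,

$$\|(\rho_{\sigma k}-\sqrt{N_\sigma}\,\xi_{\sigma k})\chi\|\le A\|(\mathcal N+1)\chi\|\le AN^{1/4}\|(\mathcal N+1)^{1/2}\chi\| .\tag{S5}$$

We also have $U=U_0+N^{-1}\sum_{\sigma,k\ne0}(u_{e\sigma}-u_{2\sigma})e^{ik\phi_e}\rho_{\sigma k}$, with $U_0$ constant. Since $\|\xi_{\sigma k}\chi\|\le2\|(\mathcal N+1)^{1/2}\chi\|$ and the $u$ are summable,

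$$\pm(H-\mathbb H-p_e^2)\le AN^{-1/4}(\mathcal N+1),\qquad\|(U-U_0)\chi\|\le AN^{-1/2}\|(\mathcal N+1)^{1/2}\chi\|.\tag{S6}$$

Let $\Pi_0$ project onto $p_e=0$. Then $\Pi_0F^\dagger F\Pi_0=(N_2-\mathcal N_2)\Pi_0$, where $\mathcal N_2$ is the contribution of component 2 to $\mathcal N$. Also $\|F(1-\Pi_0)\|^2\le\sqrt N$. It follows that $\|P-\Pi_0\|\le AN^{-1/4}$.

*The state.* By assumption, $\mathbb H$ has a gap above its ground-state energy $E_B$. Its pair amplitudes decay as $|u(k)|/k^2$, so $\mathcal T+1\le A(\mathbb H-E_B+p_e^2+1)$. Equation (S6) and the variational principle then give $E\to E_B$ and $\langle\Psi|\mathbb H-E_B|\Psi\rangle\to0$. Hence, for a suitable phase, $\Psi\to|0\rangle$ in the norm $\|(\mathcal T+1)^{1/2}\cdot\|$. In particular $L_2\to\sum k|v|^2$.

When $\Psi$ is viewed as a tagged state, its component with $p_e=k\ne0$ is $b_{2k}\Psi/\sqrt{N_2}$. In $\bar U$, symmetry allows us to replace $e^{ik\phi_e}$ by $\rho^\dagger_{2k}/N_2$, which shows that $\bar U-U_0=O(1/N)$. Together with Eq. (S5), these facts give the norm convergence

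$$\sqrt{N_2}\,f_\pm\to\sum_{\lambda,k}(s\pm2\ell kv)\,|p_e=k\rangle|\lambda,-k\rangle .\tag{S7}$$

*Verifying Eq. (6).* The estimates above show that $M$ differs by at most $o(1)(\mathcal T+1)$ from

$$\mathbb M=\mathbb H-E_B+p_e^2+\Lambda(1-\Pi_0).$$

If $p_e=k\ne0$, the quasiparticles carry angular momentum $-k$, and $\mathbb M\ge\Lambda+k^2+c|k|\ge c_\Lambda|k|$. If $p_e=0$, every state orthogonal to the vacuum has $\mathbb M\ge2c$.

A unit vector orthogonal to $\Psi$ has overlap $o(1)$ with the vacuum. On such vectors, therefore, $\mathcal T+1\le A\mathbb M$ and $M=[1+o(1)]\mathbb M$ as quadratic forms. For large $N$, Eq. (6) thus holds with $\delta$ independent of $N$, with $\theta=2\ell/c_\Lambda+o(1)<1/3$, and, by Eq. (S7), with $\tau^2=O(1/N)$.

*The limit.* Equation (S3) gives $y_\pm=O(1/N)$. The vectors $\sqrt{N_2}R_\pm(y_\pm)f_\pm$ are bounded in the norm $\|(\mathcal T+1)^{1/2}\cdot\|$, and any weak limit $z$ is orthogonal to the vacuum. Testing against states with finitely many excitations shows that $(\mathbb M\pm2\ell p_e)z$ equals the right side of Eq. (S7). This equation has only one such solution, so

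$$N_2y_\pm\to-\sum_{\lambda,k}\frac{|s\pm2\ell kv|^2}{D\pm2\ell k}.$$

Equation (S4) now gives Eq. (10). The denominators are at least $2D/3\ge2\Lambda/3$, so $\mathcal B=O(1/\Lambda)$. For $s=0$,

$$\mathcal B=\sum_{\lambda,k}k|v|^2\frac{4\ell^2k^2}{D^2-4\ell^2k^2},$$

and $D\ge c_\Lambda|k|$ gives the stated bound.

*Removing the restriction.* We use an exponential weight; see Ref. [21] for related decay estimates. Let $K$ be the restricted $H-E$ on untagged states, or the restricted $H_\pm-E-\omega$ with $\omega$ in the window. In both cases ${\rm Re}\,K\ge\mathcal N/A-A$. The terms of $K$ that change $\mathcal N$ do so by at most two, and they are bounded as forms by $A(\mathcal N+1)$. For a small fixed $\alpha>0$, therefore,

$${\rm Re}\,(e^{\alpha\mathcal N}Ke^{-\alpha\mathcal N})\ge\mathcal N/(2A)-2A .$$

Suppose $K\chi=f$. Taking the scalar product with $e^{2\alpha\mathcal N}\chi$, and treating separately the values of $\mathcal N$ below a fixed constant, gives

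$$\|e^{\alpha\mathcal N}\chi\|\le A\left(\|\chi\|+\|e^{\alpha\mathcal N}f\|\right).$$

We apply this first to $\chi=\Psi$ with $f=0$. We then apply it to the scattering solution with $f=\Psi$, for which $\|\chi\|\le2/\gamma=O(N^2)$.

The unrestricted operators act differently only on components with $\mathcal N>\sqrt N-2$, through potentials of norm $O(N)$. Both vectors therefore solve the unrestricted equations up to errors $O(N^3e^{-\alpha\sqrt N})$. A rank-two change of the untagged Hamiltonian of this size makes $\Psi$ an exact eigenstate. Such a change has an exponentially small effect on any run whose duration is polynomial in $N$.

Finally, the unrestricted resolvent also has norm at most $2/\gamma$. The amplitudes $S_\pm$ and their resonances thus differ from the restricted ones by at most a power of $N$ times $e^{-\alpha\sqrt N}$.

## IV. PROOF OF RESULT 2(b)

Choose a probe frequency $\omega_0$ within $O(1/N)$ of $\omega_e+\ell^2+U_0-\Lambda$. Send each photon through a balanced interferometer in which one arm is reflected from the cavity. Use $n/4$ photons for each sign of $\ell$ and each interferometer phase $\vartheta=0,\pi/2$.

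The probability that a photon leaves by a given port *and* the gas returns to $\Psi$ is $|1+e^{i\vartheta}S|^2/4$ for one port and $|1-e^{i\vartheta}S|^2/4$ for the other. By Eq. (8), these add up to $(1+|S|^2)/2=1-O(1/N)$. All $n$ events are therefore elastic with probability $1-O(n/N)$. In that case the gas ends in $\Psi$, and the detections are independent trials that determine $S_\pm(\omega_0)$ to $O(n^{-1/2})$.

Equations (S1) and (S3) give

$${\rm Re}\,\frac{i\Gamma}{1-S_\pm(\omega_0)}=\omega_0-\omega_\pm+O(N^{-2}).$$

Since $y$, $\Sigma_\pm$ and $\gamma$ are all $O(\Gamma)$, the quantity $|1-S_\pm|$ is bounded away from zero. The counts thus determine $\omega_+-\omega_-$ to $O(\Gamma/\sqrt n)$, and $L_{\rm sp}$ to $O(n^{-1/2})$.

The run can be completed in polynomial time. Gaussian photons of spectral width $\Gamma/\sqrt N$ change the mean amplitude by $O(N^{-1/2})$ and have exponentially small weight outside the window. A spacing $N^3\gg1/\gamma$, which we have not optimized, makes the overlap of successive events negligible.

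## V. BIAS FOR CONTACT INTERACTIONS

Set $\Lambda=0$ and $O_k=\sum_\sigma\mu_{e\sigma}\xi_{\sigma k}$. The commutator $[\mathbb H,b_{2k}]=-k^2b_{2k}-\sum_\sigma\mu_{2\sigma}\xi_{\sigma k}$ gives $s=\langle\lambda,-k|O_k|0\rangle+Dv$. Inserting this in Eq. (10), we find

$$L_{\rm sp}\to\frac{W(-\ell)-W(\ell)}{4\ell},\qquad W(\ell)=\sum_{\lambda,k}\frac{|\langle\lambda,-k|O_k|0\rangle|^2}{D+2\ell k}.$$

The sum converges for $k$-independent couplings, so we may pass to contact interactions. For real $|\ell|<1/2$, which suffices to determine the Taylor coefficients in $\ell$, contour integration gives

$$W(\ell)=\sum_k\int\frac{d\nu}{2\pi}\,\frac{\sum_{\sigma\sigma'}\mu_{e\sigma}\chi_{\sigma\sigma'}\mu_{e\sigma'}}{k^2+2\ell k+i\nu},\qquad(\chi^{-1})_{\sigma\sigma'}=\delta_{\sigma\sigma'}\frac{k^4-(i\nu+2wk\delta_{\sigma1})^2}{2k^2}+\mu_{\sigma\sigma'} .$$

Here $\chi_{\sigma\sigma'}$ is the response matrix of the $\xi_{\sigma k}$. To first order in $w$, the numerator changes by $(2iw\nu/k)Y^2$, where $Y=\sum_\sigma\mu_{e\sigma}\chi_{\sigma1}$ is evaluated at $w=0$. With $\nu=|k|t$, $r^2=k^2+t^2$ and $\eta=\mu\epsilon_1-\mu_{12}\epsilon_2$,

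$$Y=\frac{2(\mu_{e1}r^2+2\eta)}{(r^2+c_d^2)(r^2+c_s^2)} .$$

At $w=0$ the function $W$ is even in $\ell$. Replacing the sum over $k$ by an integral, as appropriate for $c_s\gg1$, we obtain

$$L_{\rm sp}\simeq\frac{2w}{\pi}\int dk\,dt\,\frac{|k|t^2Y^2}{r^4}\left[1-\frac{8\ell^2(t^2-k^2)}{r^4}\right].$$

In polar coordinates, the two angular integrals equal $4/3$ and $4/15$. The radial integrals are

$$\int_0^\infty\frac{\{r^4,\ r^2\}\,dr}{(r^2+c_d^2)^2(r^2+c_s^2)^2}=\frac{\pi}{4(c_d+c_s)^3}\Big\{1,\ \frac1{c_dc_s}\Big\}.$$

Keeping the first order in $\ell^2$ and $\epsilon_\sigma$ yields Eq. (11).

## VI. NUMERICAL ESTIMATES

For a scattering length $a_s=2.5$ nm and transverse frequency $\omega_\rho$, we have $\mu=N_2\omega_\rho a_s/(\pi R\omega_\beta)$. The 42 Hz trap of Ref. [12] has $\mu=2.74$. Equation (11) then gives $N_d\approx0.17$ and a drag factor $2N_d/N_2\approx2\times10^{-4}$, whereas that work uses 0.095.

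The difference can be traced to the interaction parameter in Eq. (13) of its supplement. That parameter is formed from the energy $g_{\sigma\sigma}$ instead of the one-dimensional coupling $g_{\sigma\sigma}R$, so it has units of inverse length. Inserting its SI value, $2.0\ {\rm m}^{-1}$, as a pure number reproduces 0.095.

At 4.2 kHz we have $c_d=31.4$, $c_s=10.5$ and $N_d=1.75$. The lower Bogoliubov branch gives

$$c=\Big[2\mu+w^2-2\sqrt{\mu_{12}^2+2\mu w^2}\Big]^{1/2}-w\simeq6.8\qquad(w=3).$$

In linear response, a resonant probe sustaining $n_e$ tagged atoms has photon flux $n_e\Gamma/4$. A line shift $\delta\omega$ changes its phase by $4\delta\omega/\Gamma$. Ideal homodyne detection for a time $t_{\rm run}/2$ per sign therefore determines the splitting to $\frac12\sqrt{\Gamma/(n_et_{\rm run})}$.

For the values in the main text this is $0.016\,{\rm s}^{-1}$, or $0.6\hbar$ in $L_{\rm sp}$. The number of atoms lost to spontaneous emission is $n_e\Gamma t_{\rm run}/(N_2\mathcal C)\simeq3$.
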